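\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage[margin=1.5cm,font=footnotesize]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{penner}{Penner's Construction}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\title{A short proof of Strenner's theorem\\ on the degrees of stretch factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strenner determined which integers are algebraic degrees of pseudo-Anosov
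stretch factors on a given surface of finite type, up to one undecided degree
on certain punctured surfaces. We give a short proof of the whole theorem. If
each curve in Penner's construction is used once, with its own exponent, then
the characteristic polynomial is affine in every exponent. Apart from powers of
$x-1$, a factorization of this polynomial would disconnect the curves. The
curves themselves come from an induction that needs no exceptional examples and
no computer.
\end{abstract}

\section{Introduction}

A pseudo-Anosov homeomorphism of a finite type surface $S$ scales two
transverse measured foliations by factors $\lambda>1$ and $\lambda^{-1}$. Its
\emph{stretch factor} $\lambda$ is an algebraic unit. We write $D(S)$ for the
set of degrees of all stretch factors on $S$, and $D^+(S)$ for the subset
obtained when one of the foliations is required to be transversely orientable.
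Strenner \cite{Str17} computed these sets, and the purpose of this paper is to
simplify the proof.

\paragraph{Earlier work.}
On the closed orientable surface $S_g$, Thurston \cite{Thu88} bounded the degree
by $6g-6$ and stated that the bound is attained. Long \cite{Lon85} bounded odd
degrees by $3g-3$. Arnoux and Yoccoz \cite{AY81} realized the degree $g$, and
Shin \cite{Shi16} the degree $2g$, before Strenner realized everything that the
bounds allow. Lanneau and Liechti \cite{LL24a,LL24b} later obtained the even
degrees from the Thurston--Veech construction, with refinements for strata and
for the Torelli group. As far as we know, Strenner's is the only earlier proof
that covers all odd degrees.

\paragraph{The main result.}
Throughout, intervals consist of integers, and a subscript restricts the parity.

\begin{theorem}[Strenner]\label{thm:closed}
For every $g\ge2$,
\[
D(S_g)=[2,6g-6]_\even\cup[3,3g-3]_\odd
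\quad\text{and}\quad
D^+(S_g)=[2,2g]_\even\cup[3,g]_\odd .
\]
\end{theorem}

This is \cite[Theorem 1.1]{Str17}.\footnote{In the arXiv version, whose
numbering we follow, the last subscript is misprinted as ``even''. Compare
Theorem 8.9 there.} We also prove its general form \cite[Theorem 8.9]{Str17}.
Let $S_{g,n}$ and $N_{g,n}$ be the orientable and nonorientable surfaces of
genus $g$ with $n$ punctures, with $n=0$ omitted from the notation. Let
$\overline S$ be $S$ with its punctures filled in. Write $\delta=\delta(S)$ for
the dimension of the Teichm\"uller space of $S$, and put
$\beta=\beta(S)=\dim H_1(\overline S;\RR)$. Thus $\beta(S_{g,n})=2g$ and
$\beta(N_{g,n})=g-1$. When the Euler characteristic is negative,
$\delta(S_{g,n})=6g-6+2n$ and $\delta(N_{g,n})=3g-6+2n$.

\begin{theorem}[Strenner]\label{thm:general}
Let $S$ be a surface of finite type.
\begin{enumerate}[(i)]
\item If $S$ is orientable, then
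\[
D(S)=[2,\delta]_\even\cup[3,\delta/2]_\odd
\quad\text{and}\quad
D^+(S)=[2,\beta]_\even\cup[3,\beta/2]_\odd ,
\]
except that $\delta/2$ may be missing from $D(S)$ when both $\delta/2$ and the
number of punctures are odd.
\item If $S$ is nonorientable, then $D^+(S)=[3,\beta]$. If also $S\ne N_3$, then
$D(S)=[3,\delta]$.
\end{enumerate}
\end{theorem}

We keep Strenner's plan. One shows that the rank of the intersection matrix in
Penner's construction occurs as a degree, builds curves of every rank, and
obtains odd degrees on orientable surfaces by lifting from nonorientable ones.
Our contribution is to the first two steps. No result of \cite{Str17} is assumed.

\paragraph{Irreducibility via connectedness.}
For the first step, Strenner twists along a closed walk in the intersection
graph and lets a common exponent tend to infinity. He estimates
Perron--Frobenius eigenvectors, identifies a limiting product of projections,
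proves that its spectrum is a homotopy invariant of the walk, and controls the
eigenvalue $1$ with a quadratic form \cite[Sections 3--5]{Str17}. We instead use
each curve once and treat the exponents as independent variables. One
determinant formula then replaces all four arguments.

The formula is the one familiar for Coxeter elements \cite{How82}. The idea of
factoring a determinant by asking which variables go to which factor is due to
Frobenius; see \cite{Sch77}. Lanneau and Liechti \cite{LL24b} use a number of
parallel curves as a variable in the Thurston--Veech construction and specialize
it by Hilbert's irreducibility theorem. Hilbert's theorem would also finish our
argument, but a variant of the elementary reasoning in \cite[Lemma 1.2]{Str17}
is enough.

\paragraph{Constructing the curves.}
For the second step we use local moves that add a puncture, a handle or a
crosscap. The puncture and crosscap moves are adapted from
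\cite[Lemmas 6.3 and 6.4]{Str17}. Our crosscap move acts on a punctured bigon and
raises the rank by one, so the small cases grow out of two curves on a sphere or
a torus. In particular, we get rank $5$ on $N_{3,1}$ and rank $6$ on $N_4$.
Strenner conjectured that such collections do not exist, and handled these two
degrees with train track maps of mapping classes found by computer
\cite[Section 7]{Str17}. Those examples are no longer needed.

\paragraph{The structure of the paper.}
Section~\ref{sec:penner} recalls Penner's construction.
Section~\ref{sec:criterion} turns ranks into degrees, and
Section~\ref{sec:curves} realizes the ranks. Section~\ref{sec:proofs} proves the
known upper bounds and assembles the theorems.

\section{Background on Penner's construction}\label{sec:penner}

\subsection{Systems of curves}

A \emph{marking} of a two-sided simple closed curve $c$ is an orientation of an
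annular neighborhood of $c$. It determines the direction of a Dehn twist $T_c$.
Let $C=\{c_1,\dots,c_m\}$, $m\ge2$, be marked curves on $S$ that meet
transversely and without triple points. The crossings cut the curves into
\emph{edges}, and the curves cut $\overline S$ into \emph{faces}. A face with two
corners is a \emph{bigon}, and one with four corners is a \emph{square}. We call
$C$ a \emph{system} if
\begin{itemize}
\item the two markings disagree at every crossing,
\item every face is a disk with at most one puncture, and
\item every bigon is punctured.
\end{itemize}
Let $i(c,c')$ be the number of crossings of $c$ and $c'$, with $i(c,c)=0$. Let
$\Omega$ be the symmetric matrix with entries $\omega_{ij}=i(c_i,c_j)$, and put
$\rank C=\rank\Omega$. Since the faces are disks, the \emph{intersection graph},
with adjacency matrix $\Omega$, is connected.

The curves of a system are essential and in minimal position. Indeed, the
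markings alternate around a face, so its number of corners is even. Give
$\overline S$ the flat metric dual to $C$, with one unit square for each
crossing. The curves are geodesics crossing at right angles. Cone angles are at
least $\pi$ at punctures and at least $2\pi$ elsewhere. By Gauss--Bonnet, no
curve bounds a disk with at most one puncture, and no two arcs of curves bound
an unpunctured disk.

Two simple operations take systems to systems.

\emph{Doubling} adds a nearby parallel copy of a curve, with the same marking.
It preserves the rank and creates a strip of unpunctured squares. By puncturing
one of them, we can always add a puncture to $S$ without changing the rank.

\emph{Erasing} a curve $c$ is possible if every edge of $c$ borders an
unpunctured square with no other side on $c$. These squares merge into their
neighbors across $c$, which remain disks and keep their punctures and their
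numbers of corners. For example, two isotopic curves bound an annulus that is
tiled by squares, again by Gauss--Bonnet. So we can erase one of them, and the
rank does not change.

\subsection{Penner's construction}

Let $Q_i=I+D_i\Omega$, where $D_i$ is the matrix of the projection onto the
$i$th coordinate axis of $\RR^m$. The following result is due to Penner
\cite{Pen88}; see also \cite{Fat92}. The surface need not be orientable.

\begin{penner}
Let $C$ be a system in which no two curves are isotopic, and let
$k_1,\dots,k_m$ be positive integers. Then $T_{c_m}^{k_m}\cdots T_{c_1}^{k_1}$ is
a pseudo-Anosov mapping class, and its stretch factor is the Perron--Frobenius
eigenvalue of $Q_m^{k_m}\cdots Q_1^{k_1}$. Its invariant foliations are carried
by the two bigon tracks obtained by smoothing all crossings to the left, or all
to the right, with respect to the markings.
\end{penner}

\subsection{Coherent systems}

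Give each curve an orientation and a co-orientation that together induce its
marking. The system is \emph{coherent} if this can be done so that, at every
crossing, each curve points in the direction of the co-orientation of the other.
(This is ``completely left-to-right'' in \cite{Str17}.) Doubling and erasing
preserve coherence.

In a coherent system every crossing looks like the two oriented coordinate axes
of $\RR^2$, and both co-orientations agree with the vector $(1,1)$. One of
Penner's tracks has slope $-1$ at every crossing and so inherits a
co-orientation. Hence one invariant foliation is transversely orientable.

\section{A criterion for realizing degrees}\label{sec:criterion}

This section gives a new proof of the following criterion
\cite[Theorem 5.4]{Str17}.

\begin{theorem}\label{thm:criterion}
If $S$ has a system of rank $r$, then $r\in D(S)$. If the system is coherent,
then $r\in D^+(S)$.
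\end{theorem}

After erasing curves, we may assume that no two are isotopic. The diagonal of
$\Omega$ vanishes, so $Q_i^{k}=I+kD_i\Omega$. We can therefore regard
$k_1,\dots,k_m$ as indeterminates and define
\[
M=Q_m^{k_m}\cdots Q_1^{k_1},\qquad P=\det(xI-M)\in\ZZ[x,k_1,\dots,k_m].
\]

\begin{proposition}\label{prop:irreducible}
We have $P=(x-1)^{m-r}p$, where $p\in\ZZ[x,k_1,\dots,k_m]$ is irreducible over
$\QQ$ and monic of degree $r$ in $x$.
\end{proposition}

\begin{proof}
Split $\Omega=L+U$ into its lower and upper triangular parts, and let
$K=\operatorname{diag}(k_1,\dots,k_m)$. The factors of $M$ update the coordinates
of a vector one at a time, so $w=Mv$ is determined by
\[
w_i=v_i+k_i\Bigl(\sum_{j<i}\omega_{ij}w_j+\sum_{j>i}\omega_{ij}v_j\Bigr).
\]
That is, $(I-KL)M=I+KU$. Since $\det(I-KL)=1$, we obtain
\begin{equation}\label{eq:det}
P=\det\bigl((x-1)I-K(xL+U)\bigr)
=\sum_{J\subseteq\{1,\dots,m\}}(x-1)^{m-|J|}\det(xL+U)_J\prod_{j\in J}(-k_j),
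\end{equation}
where the subscript $J$ selects a principal submatrix. In particular, $P$ has
degree at most one in each $k_i$. If all exponents other than $k_i$ and $k_j$
are set to zero, then $P$ becomes
\begin{equation}\label{eq:two}
(x-1)^m-k_ik_j\,\omega_{ij}^2\,x(x-1)^{m-2}.
\end{equation}

The matrix $M$ fixes $\ker\Omega$ pointwise, so $(x-1)^{m-r}$ divides $P$. Let
$p$ be the quotient. A symmetric matrix of rank $r$ has a nonzero principal
minor of size $r$. For the corresponding $J$, the term of \eqref{eq:det}
vanishes to order exactly $m-r$ at $x=1$. Different terms involve different
monomials in the $k_i$, so $x-1$ does not divide $p$.

Suppose that $p=p_1p_2$, with both factors monic of positive degree in $x$. No
$k_i$ can occur in both factors. Color $i$ red if $k_i$ occurs in $p_1$, and blue
otherwise. Let $i$ be red and $j$ blue, and set the other exponents to zero.
Setting $k_j=0$ as well leaves $p_1$ unchanged and turns \eqref{eq:two} into
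$(x-1)^m$. So $p_1$ has already become a power of $x-1$, and by symmetry so has
$p_2$. Now \eqref{eq:two} gives $\omega_{ij}=0$.

As the intersection graph is connected, all indices have the same color. Hence
one of the two factors involves no $k_i$. That factor divides
$p(x,0,\dots,0)=(x-1)^r$, which is impossible because $x-1$ does not divide $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For positive integer exponents, the stretch factor in Penner's construction is a
root of $p$. So it suffices to find such exponents for which $p$ stays
irreducible.

Write $p=A+k_1B$, where $A$ and $B$ do not involve $k_1$. As a polynomial in $x$,
$A$ is monic of degree $r$. The degree of $B$ is $r-1$, by \eqref{eq:two} with
$i=1$ and $\omega_{1j}\ne0$. Proposition~\ref{prop:irreducible} and Gauss's lemma
show that $A$ and $B$ are coprime over $\QQ(k_2,\dots,k_m)$, so their resultant is
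a nonzero polynomial. Fix positive integers $k_2,\dots,k_m$ at which neither the
resultant nor the leading coefficient of $B$ vanishes. Then $A,B\in\ZZ[x]$ are
coprime of degrees $r$ and $r-1$.

Take an open disk containing the roots of $B$. For large $k_1$ it contains $r-1$
roots of $A+k_1B$, by Rouch\'e's theorem. If $A+k_1B$ is reducible, it therefore
has a nonconstant monic factor in $\ZZ[x]$ with all its roots in the disk. There
are only finitely many such polynomials of degree less than $r$. Each divides
$A+k_1B$ for at most one $k_1$, since otherwise it would divide both $A$ and $B$.
Thus $A+k_1B$ is irreducible for all large $k_1$.
\end{proof}

\section{Collections of curves}\label{sec:curves}

We compute ranks with two rules. First, if $e$ crosses $d$ and no other curve,
then row and column operations give
\begin{equation}\label{eq:leaf}
\rank C=2+\rank\bigl(C\setminus\{d,e\}\bigr).
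\end{equation}
Second, three pairwise crossing curves have rank $3$, since their determinant is
$2\omega_{12}\omega_{13}\omega_{23}$.

\subsection{Plumbing}

Coherent systems can be built by \emph{plumbing}. Take annuli $S^1\times[0,1]$,
with cores oriented by the first coordinate and co-oriented by the second. Glue
them along squares by the map $(s,t)\mapsto(t,s)$ to form a connected surface
$W$, and cap off $\partial W$ with disks. There are no bigons, because at the two
corners of a bigon one curve crosses the other in opposite directions. So the
cores form a coherent system on a closed surface. This surface is orientable
exactly when the intersection graph is bipartite. Its Euler characteristic is
the number of faces minus the number of crossings. Similar plumbings along odd
cycles appear in \cite{LS18}.

\begin{lemma}\label{lem:cable}
Let $C$ be a system obtained by plumbing. Plumb one more annulus across an edge
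of $C$, and let $S'$ be the resulting closed surface. Then $S'$ also has a
system, obtained by plumbing, of the same rank as $C$.
\end{lemma}

\begin{proof}
Let $c$ be the curve containing the edge. Doubling $c$ punches a hole in the
band of $W$ along each edge of $c$. Fill in all these holes except the one on
the chosen edge, which splits its band into two parallel bands. Detach these two
bands and reattach them crosswise, one passing over the other, without twisting.
The two copies of $c$ join into one curve that runs twice along $c$. We obtain a
coherent system whose matrix is $\Omega$ with one row and one column multiplied
by $2$, so its rank is that of $C$.

Either of the crossed bands alone restores $W$. The feet of the other band lie
on opposite sides of the first. Sliding the feet to the middle of the first band
turns the second into the band added by plumbing an annulus there. So capping
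off gives $S'$.
\end{proof}

\begin{proposition}\label{prop:coherent}
An orientable surface has a coherent system of every rank in $[2,\beta]_\even$.
A nonorientable surface has one of every rank in $[3,\beta]$.
\end{proposition}

\begin{proof}
Punctures can be added by doubling, so we consider closed surfaces. Plumb $r$
annuli, with one crossing for each edge of the following graph. In the
orientable case, where $r$ is even, take a path. In the nonorientable case, take
a triangle with a tail of $r-3$ further vertices. Our two rules show that the
rank is $r$.

The resulting surface has $\beta=r$. Indeed, there is at least one face, and
there are $r-1$ or $r$ crossings respectively, so the Euler characteristic gives
$\beta\le r$. Conversely, the oriented curves define classes in $H_1$, the
co-oriented curves define classes in $H^1$, and these pair by the matrix
$\Omega$. Hence $\beta\ge r$.

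In the nonorientable case, one more annulus at the end of the tail gives the
surface with $\beta=r+1$, by the same computation. By Lemma~\ref{lem:cable}, that
surface also has a coherent system of rank $r$.

It remains to raise $\beta$ by $2$ without changing the rank or orientability.
After a doubling, some edge has different faces on its two sides. Plumbing an
annulus across it adds a crossing and merges two faces, so it raises $\beta$ by
$2$. Now apply Lemma~\ref{lem:cable} again.
\end{proof}

\subsection{Orientable surfaces}

A \emph{bead} on a curve $d$ is a small circle $e$ centered on an edge of $d$ and
marked oppositely to $d$. It encloses two bigons, and the face on each side of
the edge gains two corners. Suppose that one of these faces is punctured and the
other is not. Move the puncture into one bigon and put a new puncture in the
other. We get a system on the surface with one more puncture, and by
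\eqref{eq:leaf} its rank is
\begin{equation}\label{eq:bead}
2+\rank\bigl(C\setminus\{d\}\bigr).
\end{equation}
The next lemma holds whether or not $S$ is orientable.

\begin{lemma}\label{lem:moves}
Suppose that $S$ has at least one puncture and has a system of rank $r$.
\begin{enumerate}[(a)]
\item The surface with one more puncture has systems of ranks $r$ and $r+2$.
\item The surface with one puncture fewer and one more handle has systems of
ranks $r+2$ and $r+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Doubling gives rank $r$. For rank $r+2$, double a curve that borders a
punctured face. One copy $d$ has an edge between that face and a new square. Put
a bead $e$ on this edge and use \eqref{eq:bead}.

(b) Start from the system just built. Fill in the two punctures inside $e$ and
join the two bigons by a tube, so that $e$ bounds a one-holed torus. Add a curve
$u$ inside $e$ that runs through the tube and crosses $d$ once, marked oppositely
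to $d$. The bigons and the tube become a single disk with eight corners, so we
have a system. We may also add a meridian $v$ of the tube, marked oppositely to
$u$. It cuts this disk into two hexagons. Since $e$ crosses only $d$, and $v$
crosses only $u$, the two ranks are $r+2$ and $r+4$ by \eqref{eq:leaf}.
\end{proof}

The move (a) raises $\delta$ by $2$ and the move (b) raises it by $4$, so the
rank can keep pace with $\delta$.

\begin{proposition}\label{prop:orientable}
The surface $S_{g,n}$ has a system of every rank in $[2,\delta]_\even$.
\end{proposition}

\begin{proof}
A circle with a bead is a system of rank $2$ on $S_{0,4}$. Two curves crossing
once form a system of rank $2$ on $S_1$ and on $S_{1,1}$.
Lemma~\ref{lem:moves}(a) now settles $g\le1$. For $g\ge2$, rank $2$ comes from
Proposition~\ref{prop:coherent}. The other ranks come by induction from
Lemma~\ref{lem:moves}(b), applied to $S_{g-1,n+1}$.
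\end{proof}

\subsection{Nonorientable surfaces}

The same induction works here. To start it, we trade punctures for crosscaps.

\begin{lemma}\label{lem:crosscap}
Let $C$ be a system of rank $r$ on $S$. Suppose that $d,e\in C$ cross exactly
twice and bound a bigon $R$. Let $S'$ be obtained by replacing the puncture in
$R$ with a crosscap. Then there is a marked curve $z$ on $S'$ such that:
\begin{enumerate}[(a)]
\item $i(z,c)=i(d,c)+i(e,c)$ for all $c\in C$;
\item $C\cup\{z\}$ is a system of rank $r+1$ on $S'$;
\item if $d$ crosses a curve of $C$ other than $e$, then $e$ can be erased from
$C\cup\{z\}$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=1.1]
  \draw[blue] plot[domain=-1.6:1.6,samples=40] ({1-(\x)*(\x)},{\x});
  \draw[red] plot[domain=-1.6:1.6,samples=40] ({(\x)*(\x)-1},{\x});
  \fill (0,0) circle (0.05);
  \node at (0,-0.45) {$R$};
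  \node[left] at (-1.56,1.65) {$d$};
  \node[right] at (1.56,1.65) {$e$};
  \draw[->] (2.3,0) -- (3.2,0);
  \begin{scope}[xshift=5.5cm]
    \draw[blue] plot[domain=-1.6:1.6,samples=40] ({1-(\x)*(\x)},{\x});
    \draw[red] plot[domain=-1.6:1.6,samples=40] ({(\x)*(\x)-1},{\x});
    \draw[blue,dashed] (-1.56,1.3) .. controls (-0.8,1.05) and (-0.4,0.7) .. (-0.16,0.16);
    \draw[blue,dashed] (-1.56,-1.3) .. controls (-0.8,-1.05) and (-0.4,-0.7) .. (-0.16,-0.16);
    \draw[red,dashed] (1.56,1.3) .. controls (0.8,1.05) and (0.4,0.7) .. (0.16,0.16);
    \draw[red,dashed] (1.56,-1.3) .. controls (0.8,-1.05) and (0.4,-0.7) .. (0.16,-0.16);
    \draw (0,0) circle (0.226);
    \draw (-0.16,-0.16) -- (0.16,0.16) (-0.16,0.16) -- (0.16,-0.16);
    \node[left] at (-1.56,1.65) {$d$};
    \node[right] at (1.56,1.65) {$e$};
    \node[left] at (-1.56,1.25) {$z$};
    \node[right] at (1.56,1.25) {$z$};
  \end{scope}
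\end{tikzpicture}
\caption{Trading a puncture for a crosscap. Antipodal points of the small circle
are identified. The colors record whether a marking agrees with the orientation
of the page.}
\label{fig:crosscap}
\end{figure}

\begin{proof}
Take parallel copies of $d$ and $e$, each on the side facing $R$. Delete their
parts inside $R$, and join the ends of one copy to the ends of the other through
the crosscap (Figure~\ref{fig:crosscap}). The result is a closed curve $z$
satisfying (a). It is simple because $d$ and $e$ have no further crossings. The
markings of $d$ and $e$ are opposite and the crosscap reverses orientation, so
they combine to a marking of $z$. The markings disagree at every new crossing.

The curve $z$ cuts $R$, which is now a M\"obius band, into a square and a
hexagon. Outside $R$ there are two thin strips, one between $d$ and $z$ and one
between $e$ and $z$, and both are divided into squares. Every other face merely
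shrinks, keeping its puncture and its number of corners. So $C\cup\{z\}$ is a
system. Subtracting the rows and columns of $d$ and $e$ from those of $z$ turns
its matrix into $\Omega\oplus(-4)$. This proves (b).

For (c), we check the condition for erasing. Each edge of $e$ not on
$\partial R$ borders a square of the strip along $e$. The side of $R$ on $e$ is
cut into three edges. The middle one borders the square inside $R$. The outer
two border the first and last squares of the strip along $d$, and these are
distinct because a third curve crosses $d$. None of these squares has a second
side on $e$.
\end{proof}

Suppose that $e$ is a bead on $d$ and that $R$ is one of the two bigons it
encloses. The other one lies on the same side of $e$ as $R$, but on the opposite
side of $d$. It therefore becomes a bigon between $d$ and $z$. Since $i(d,z)=2$,
\emph{the lemma can be applied a second time}, to $d$ and $z$, whether or not $e$
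has been erased. We call the second new curve $z'$.

\begin{proposition}\label{prop:nonorientable}
If $N_{g,n}\ne N_3$, then $N_{g,n}$ has a system of every rank in $[3,\delta]$.
\end{proposition}

\begin{proof}
\emph{Starting from the sphere.} Take a circle $d$ with a bead $e$ on $S_{0,4}$.
Two applications of Lemma~\ref{lem:crosscap} give $\{d,e,z\}$ of rank $3$ on
$N_{1,3}$, and $\{d,e,z,z'\}$ of rank $4$ on $N_{2,2}$. In the latter system $z$
can be erased, since $d$ crosses $e$. Three pairwise crossing curves remain,
which gives rank $3$ on $N_{2,2}$.

The system on $N_{1,3}$ has both punctured and unpunctured faces, so some edge
separates one of each kind. A bead on that edge gives rank $4$ on $N_{1,4}$, by
\eqref{eq:bead}. Lemma~\ref{lem:moves}(a) supplies ranks $3$ and $5$ on
$N_{1,4}$.

\emph{Starting from the torus.} Let $b$ and $d$ cross once on the torus. Put a
bead $e$ on $d$ and puncture its two bigons. Let $a$ be a parallel copy of $d$
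that misses $e$. Then $\{b,d,e\}$ and $\{a,b,d,e\}$ are systems of ranks $2$ and
$4$ on $S_{1,2}$. Lemma~\ref{lem:crosscap} turns them into systems of ranks $3$
and $5$ on $N_{3,1}$. Erasing $e$ from the second leaves $\{a,b,d,z\}$, which has
rank $4$ by \eqref{eq:leaf}, as $a$ crosses only $b$. A second application of the
lemma to these three systems gives ranks $4$, $5$ and $6$ on $N_4$. Rank $3$ on
$N_4$ comes from Proposition~\ref{prop:coherent}.

\emph{Induction.} We have proved the proposition for $N_{1,3}$, $N_{1,4}$,
$N_{2,2}$, $N_{3,1}$ and $N_4$. If it holds for a punctured surface with
$\delta\ge4$, then by Lemma~\ref{lem:moves}(a) it holds with one more puncture.
This settles $g\le3$.

Now let $g\ge4$ and $(g,n)\ne(4,0)$, so that $\delta\ge8$. By induction,
$N_{g-2,n+1}$ has every rank in $[3,\delta-4]$. Lemma~\ref{lem:moves}(b) gives
every rank in $[5,\delta]$ on $N_{g,n}$. Ranks $3$ and $4$ come from
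Proposition~\ref{prop:coherent} if $g\ge5$, and from adding punctures to $N_4$ if
$g=4$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Bounds on the degree}

The arguments in this subsection are known, and we include them for
completeness. The bound on odd degrees follows McMullen's argument, recorded in
\cite{Shi16}. The nonorientable case follows \cite[Proposition 2.3]{Str18}.

A stretch factor $\lambda$ is the Perron--Frobenius eigenvalue of a primitive
integer matrix \cite{FLP}, so its other Galois conjugates have smaller modulus.
Its conjugates over $\QQ(\lambda^k)$ all have modulus $\lambda$. Hence
$\QQ(\lambda^k)=\QQ(\lambda)$, and \emph{taking a power of a pseudo-Anosov map
does not change the degree}.

We also use \cite[Theorem 5.3]{McM03}: if a pseudo-Anosov map of a closed
oriented surface preserves orientations of both invariant foliations, then
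$\lambda$ and $\lambda^{-1}$ are simple eigenvalues of its action on $H^1$. The
eigenvectors are the classes of the closed $1$-forms $\alpha^u$ and $\alpha^s$
that define the foliations.

\begin{proposition}\label{prop:bounds}
Let $\lambda$ be a stretch factor of degree $d$ on $S$. Then $2\le d\le\delta$.
If $S$ is orientable and $d$ is odd, then $d\le\delta/2$. If $S$ is
nonorientable, then $d\ge3$. When an invariant foliation is transversely
orientable, these statements also hold with $\beta$ in place of $\delta$.
\end{proposition}

\begin{proof}
First let $S=S_{g,n}$. If the foliations are orientable, put $X=\overline S$ and
$V=H^1(X;\QQ)$, so that $\dim V=\beta\le\delta$. Otherwise, let
$X\to\overline S$ be the double cover that orients them. It is branched over the
$s$ points with an odd number of prongs. Let $V\subset H^1(X;\QQ)$ be the
$(-1)$-eigenspace of its deck transformation. The Euler--Poincar\'e formula says
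that $\sum(\text{prongs}-2)=4g-4$, and only punctures can have one prong, so
$s\le4g-4+2n$. By Riemann--Hurwitz, $\dim V=2g-2+s\le\delta$.

Replace the map by an even power that lifts to $X$ and preserves the
orientations of both foliations there. The lift preserves a lattice in $V$, and
$\lambda$ and $\lambda^{-1}$ are among its eigenvalues on $V$. So $\lambda$ is a
unit and $2\le d\le\dim V$. If $\lambda^{-1}$ is a conjugate of $\lambda$, then
inversion pairs off the conjugates and $d$ is even. If not, the two minimal
polynomials are distinct factors of the characteristic polynomial, and
\begin{equation}\label{eq:half}
2d\le\dim V.
\end{equation}
This proves the orientable case.

If $S$ is nonorientable, apply the above to its orientation cover, for which
$\delta$ and $\beta$ are twice as large. The deck involution lifts to a map
$\sigma$ of $X$. After passing to a further power, the lifted pseudo-Anosov map
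commutes with $\sigma$. Since $\sigma$ preserves both measured foliations and
reverses orientation, it multiplies $\alpha^u$ and $\alpha^s$ by opposite signs.
The simple eigenvalues $\lambda$ and $\lambda^{-1}$ thus belong to different
eigenspaces of $\sigma^*$. These eigenspaces are defined over $\QQ$, so $\lambda$
and $\lambda^{-1}$ are not conjugate, and \eqref{eq:half} gives the upper bounds.
Finally, $\lambda$ has norm $1$ because we took an even power. If $d$ were $2$,
its other conjugate would be $\lambda^{-1}$. Hence $d\ge3$.
\end{proof}

\subsection{Proof of the degree theorems}

\begin{proof}[Proof of Theorems~\ref{thm:closed} and~\ref{thm:general}]
Theorem~\ref{thm:closed} is the case $S=S_g$ of Theorem~\ref{thm:general}.
Proposition~\ref{prop:bounds} excludes all degrees that are not listed.
Theorem~\ref{thm:criterion}, with Propositions~\ref{prop:coherent},
\ref{prop:orientable} and~\ref{prop:nonorientable}, realizes the listed degrees
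on nonorientable surfaces and the listed even degrees on orientable surfaces.
Only the odd degrees on $S=S_{g,n}$ are left.

Suppose that $n$ is even. Then $S$ is the orientation cover of $N=N_{g+1,n/2}$,
with $\delta(N)=\delta/2$ and $\beta(N)=\beta/2$. Every pseudo-Anosov map of $N$
has an orientation-preserving lift with the same stretch factor, and transverse
orientations lift as well. Thus $[3,\beta/2]\subset D^+(S)$, and
$[3,\delta/2]\subset D(S)$ unless $N=N_3$, that is, unless $S=S_2$.

On $S_2$ we need only the degree $3$. Take a map of degree $3$ on $S_{0,6}$,
which we have just constructed, and lift a power of it to the double cover
branched over the six punctures. This cover is $S_2$. One-pronged singularities
lift to regular points, so the lift is pseudo-Anosov on the closed surface, and
$3\in D(S_2)$.

Suppose that $n$ is odd. Given a pseudo-Anosov map of $S_{g,n-1}$, we can pass to
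a power with a fixed point and remove that point. This preserves the degree and
transverse orientability. The even case therefore gives
$[3,\beta/2]\subset D^+(S)$ and $[3,\delta/2-1]\subset D(S)$. These are all the
remaining degrees, apart from $\delta/2$ when it is odd, which is the exception
in the statement.
\end{proof}

\begin{thebibliography}{McM03}

\bibitem[AY81]{AY81}
P.~Arnoux and J.-C.~Yoccoz,
Construction de diff\'eomorphismes pseudo-Anosov,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 292 (1981), 75--78.

\bibitem[Fat92]{Fat92}
A.~Fathi,
D\'emonstration d'un th\'eor\`eme de Penner sur la composition des twists de Dehn,
\emph{Bull. Soc. Math. France} 120 (1992), 467--484.

\bibitem[FLP79]{FLP}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru,
\emph{Travaux de Thurston sur les surfaces},
Ast\'erisque 66--67, 1979.

\bibitem[How82]{How82}
R.~B.~Howlett,
Coxeter groups and $M$-matrices,
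\emph{Bull. London Math. Soc.} 14 (1982), 137--141.

\bibitem[LL24a]{LL24a}
E.~Lanneau and L.~Liechti,
Trace field degrees of Abelian differentials,
\emph{Comment. Math. Helv.} 99 (2024), 81--110.

\bibitem[LL24b]{LL24b}
E.~Lanneau and L.~Liechti,
Trace field degrees in the Torelli group,
arXiv:2405.17194.

\bibitem[LS18]{LS18}
L.~Liechti and B.~Strenner,
Minimal Penner dilatations on nonorientable surfaces,
arXiv:1807.08940.

\bibitem[Lon85]{Lon85}
D.~D.~Long,
Constructing pseudo-Anosov maps,
in \emph{Knot theory and manifolds}, Lecture Notes in Math. 1144, Springer,
1985, 108--114.

\bibitem[McM03]{McM03}
C.~T.~McMullen,
Billiards and Teichm\"uller curves on Hilbert modular surfaces,
\emph{J. Amer. Math. Soc.} 16 (2003), 857--885.

\bibitem[Pen88]{Pen88}
R.~C.~Penner,
A construction of pseudo-Anosov homeomorphisms,
\emph{Trans. Amer. Math. Soc.} 310 (1988), 179--197.

\bibitem[Sch77]{Sch77}
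H.~Schneider,
The concepts of irreducibility and full indecomposability of a matrix in the
works of Frobenius, K\"onig and Markov,
\emph{Linear Algebra Appl.} 18 (1977), 139--162.

\bibitem[Shi16]{Shi16}
H.~Shin,
Algebraic degrees of stretch factors in mapping class groups,
\emph{Algebr. Geom. Topol.} 16 (2016), 1567--1584.

\bibitem[Str17]{Str17}
B.~Strenner,
Algebraic degrees of pseudo-Anosov stretch factors,
\emph{Geom. Funct. Anal.} 27 (2017), 1497--1539; arXiv:1506.06412.

\bibitem[Str18]{Str18}
B.~Strenner,
Lifts of pseudo-Anosov homeomorphisms of nonorientable surfaces have vanishing
SAF invariant,
\emph{Math. Res. Lett.} 25 (2018), 677--685; arXiv:1604.05614.

\bibitem[Thu88]{Thu88}
W.~P.~Thurston,
On the geometry and dynamics of diffeomorphisms of surfaces,
\emph{Bull. Amer. Math. Soc.} 19 (1988), 417--431.

\end{thebibliography}

\end{document}
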